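\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\title[LDP for stochastic NLS up to critical regularity]{Large deviation principles for stochastic nonlinear Schr\"odinger equations with L\'evy noise up to critical regularity}
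\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Freidlin--Wentzell large deviation principle for the Schr\"odinger equation on $\R^d$ with nonlinearity $\lambda|u|^{2\sigma}u$ and nonlinear multiplicative L\'evy noise of Marcus type. It holds in $H^s$ for every $s\in[0,1]$ and every $\sigma$ with $\sigma(d-2s)\le2$, so the mass-critical and energy-critical powers are included. The dimension, the sign of $\lambda$ and the size of the datum are arbitrary, and paths are allowed to blow up. We show that they do not blow up in the defocusing mass-critical and energy-critical cases, nor in the focusing mass-critical case below the mass of the ground state. The noise may have a Brownian part and unbounded jumps. Its L\'evy measure is required to have all exponential moments, and we prove that this condition is necessary.

\medskip
\noindent\textit{Keywords}: Nonlinear Schr\"odinger equation, critical exponent, Marcus noise, large deviations, weak convergence method

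\noindent\textit{Mathematics Subject Classification}: 35Q55, 60H15, 60G51, 60F10
\end{abstract}

\maketitle

\section{Introduction}

The nonlinear Schr\"odinger equation (NLS) governs the envelope of dispersive waves in optics, plasmas and fluids. In a fluctuating medium a wave picks up a random phase, which may depend on its own intensity and may change abruptly. This leads to multiplicative L\'evy noise. When such noise is interpreted in the sense of Marcus (see \cite{KPP}), it preserves the mass of the wave.

For mass-subcritical powers, Brze\'zniak, Liu and Zhu \cite{BLZ} constructed global $L^2$ solutions with nonlinear Marcus noise. At critical powers, the global results known to us concern additive or linear noise. Gaussian noise is treated by Fan and Xu \cite{FX}, Zhang \cite{Z23}, and Oh and Okamoto \cite{OO}. Recently Liu, Xu, Yang and Zhang \cite{LXYZ} settled the three-dimensional defocusing energy-critical equation with linear Marcus noise. For nonlinear Gaussian noise, Hornung \cite{Ho} obtained local solutions in the mass-critical case, and Sauerbrey and van Winden \cite{SW} obtained local $H^1$ solutions for all energy-subcritical powers. The last two papers allow noise coefficients of power growth, which we do not consider.

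A large deviation principle (LDP) gives the exponential cost of a rare event, such as an extreme wave or an early collapse, when the noise is weak. For NLS with linear multiplicative Gaussian noise, LDPs are due to Gautier \cite{Ga} and Zhang \cite{Z22}. Roy, Mukherjee and Mohan \cite{RMM} treat a damped equation with nonlinear Gaussian noise. The closest work to ours is that of Zhu, Liu and Zhai \cite{ZLZ} on the equation
\begin{equation}\label{eq}
du^\e=i\big[\Delta u^\e-\lambda|u^\e|^{2\sigma}u^\e\big]dt-i\sum_{j=1}^m g_j(u^\e(t-))\diamond dL_j^\e(t),\qquad u^\e(0)=u_0,
\end{equation}
where $L^\e$ has the law of $\e L(\cdot/\e)$ for an $\R^m$-valued L\'evy process $L$. They prove an LDP at the $L^2$ level when $\sigma<2/d$ and $L$ is a pure jump process with bounded jumps.

Our purpose is to prove the LDP for \eqref{eq} in the whole range allowed by scaling. We obtain the following.
\begin{enumerate}
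\item The LDP holds in $H^s$, $0\le s\le1$, whenever $\sigma(d-2s)\le2$, for both signs of $\lambda$ and all data, in a space of paths which may blow up.
\item Blow-up does not occur for defocusing powers $\sigma\le2/d$ in $L^2$, or $\sigma(d-2)\le2$ in $H^1$. Nor does it occur for focusing powers $\sigma<2/d$, or $\sigma=2/d$ below the mass of the ground state. In these cases the LDP holds on $[0,T]$ for the uniform and Strichartz norms. For $\sigma\le2/d$ it is uniform over balls of $L^2$.
\item The process $L$ may be any L\'evy process with all exponential moments. This condition is necessary, and the mass threshold is sharp.
\end{enumerate}
To our knowledge, no LDP was available at a critical exponent for either jump noise or nonlinear noise. The critical well-posedness theory for \eqref{eq} also appears to be new.

The first difficulty is existence. For $s>0$ the maps $g_j$ need not be Lipschitz on $H^s$. Following Kato \cite{Ka} and Cazenave and Weissler \cite{CW}, we measure differences at the $L^2$ level. The usual cut-off in the controlling norm is then not Lipschitz, and at critical regularity interpolation does not give convergence in that norm. We truncate the nonlinearity pointwise instead, and obtain a common existence time from convex combinations of stochastic intervals. Beiglb\"ock and Siorpaes \cite{BS} used this device for stopping times in their proof of the Bichteler--Dellacherie theorem. Global existence then follows from the deterministic theory by the perturbative strategy of \cite{FX,Z23,OO}. The restart near a hypothetical blow-up time, and the quadratic form of the energy increment, appear for linear Marcus noise in \cite{LXYZ}.

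The second difficulty is to pass to the limit along weakly convergent controls, with neither smoothing nor compact embeddings. We apply the oscillating part of the control only to the limiting solution, and approximate that solution by step functions in the interaction picture. This yields one deterministic stability statement, Proposition \ref{stab}, which serves both the skeleton equation and the controlled equation. The LDP follows from the variational formula of Budhiraja, Dupuis and Maroulas \cite{BDM}, along the lines of \cite{BCD,LSZZ,Sa}. The space of exploding paths is modelled on \cite{Az,Ga}.

Section \ref{s2} contains the setting and the results. Section \ref{s3} solves the skeleton equation and the stochastic equation together. In Section \ref{s4} the large deviation results are reduced to two propositions, which are proved in Sections \ref{s5} and \ref{s6}.

\section{Assumptions and statement of the main results}\label{s2}

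Throughout, we fix $T>0$, $d,m\ge1$, $\lambda\in\R$, $\sigma>0$ and $s$ with
\begin{equation}\label{range}
0\le s\le1,\qquad s\ge s_c:=\frac d2-\frac1\sigma .
\end{equation}
Write $F(y)=\lambda|y|^{2\sigma}y$ and $S_t=e^{it\Delta}$. Let $Sv$ be the path $t\mapsto S_tv$, and put
\[
\D f(t)=-i\int_0^tS_{t-t'}f(t')\,dt'.
\]
Define exponents by
\[
\begin{cases}
r=\rho=2\sigma+2,\quad p=\frac{4(\sigma+1)}{d\sigma},&\text{if }\sigma\le2/d,\\[2pt]
p=2\sigma+2,\quad \frac1r=\frac12-\frac1{d(\sigma+1)},\quad\rho=d\sigma(\sigma+1),&\text{if }\sigma>2/d.
\end{cases}
\]
They lie in $(2,\infty)$, the pair $(p,r)$ is admissible, that is, $\frac2p=\frac d2-\frac dr$, and
\begin{equation}\label{expo}
\frac1r-\frac1\rho=\frac{\max(s_c,0)}d,\qquad\frac1{r'}=\frac1r+\frac{2\sigma}\rho,\qquad\frac1{p'}\ge\frac{2\sigma+1}p .
\end{equation}
If $d\ge3$, let $(p_*,r_*)=(2,\frac{2d}{d-2})$. If $d\le2$, fix any admissible pair $(p_*,r_*)$ with $r\le r_*<\infty$. Set
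\[
\|u\|_{V(0,t)}=\|u\|_{L^p(0,t;L^\rho)},\qquad
\|u\|_{X(0,t)}=\sup_{0\le t'\le t}\|u(t')\|_2+\|u\|_{L^{p_*}(0,t;L^{r_*})}.
\]
Let $\delta_hu=u(\cdot+h)-u$ for $h\in\R^d$. Given a spatial or space-time norm $E$, put $E^0=E$ and
\[
\|u\|_{E^s}^2=\|u\|_E^2+\int_{\R^d}\frac{\|\delta_hu\|_E^2}{|h|^{d+2s}}\,dh\quad(0<s<1),\qquad
\|u\|_{E^1}^2=\|u\|_E^2+\sum_{j=1}^d\|\partial_ju\|_E^2 .
\]
We use the norm of $(L^2)^s$ on $H^s$. The space $X^s(0,t)$ consists of the c\`adl\`ag paths $[0,t]\to H^s$ with finite $X^s$ norm.

Let $\cX^s$ be the set of paths $u$ with a lifetime $\zeta(u)\in(0,T]\cup\{\infty\}$, defined on $[0,T]\cap[0,\zeta(u))$, such that
\begin{itemize}
\item $u\in X^s(0,t)$ for every $t$ in the domain of $u$;
\item $\|u\|_{V(0,\zeta(u))}=\infty$ if $\zeta(u)\le T$.
\end{itemize}
A base for the topology of $\cX^s$ is formed by the sets
\begin{equation}\label{basic}
\{v:\ \zeta(v)>t,\ \|v-u\|_{X^s(0,t)}<\delta\},
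\end{equation}
where $u\in\cX^s$, $t$ is in the domain of $u$, and $\delta>0$. Two distinct paths differ at a time at which both are defined, so $\cX^s$ is Hausdorff. Its open subset $\{\zeta=\infty\}$ is $X^s(0,T)$ with the norm topology.

Next we describe the noise. Let $\nu$ be a measure on $\R^m_0=\R^m\setminus\{0\}$ with $\int|z|^2\nu(dz)<\infty$, let $b\in\R^m$, and let $A$ be a real $m\times m$ matrix. Let $W$ be a Brownian motion in $\R^m$. Let $N$ be an independent Poisson random measure on $\R_+\times\R_0^m\times\R_+$ with intensity $dt\,\nu(dz)\,d\xi$. We use their augmented filtration. For predictable $\psi\ge0$, put
\[
N^\psi(dt,dz)=\int_{\R_+} 1_{\{\xi\le\psi(t,z)\}}N(dt,dz,d\xi),\qquad\tilde N^\psi=N^\psi-\psi\,dt\,\nu(dz).
\]
The driving process is
\[
L^\e(t)=bt+\sqrt\e\,AW(t)+\e\int_0^t\!\!\int z\,\tilde N^{1/\e}(dt',dz),\qquad0<\e\le1 .
\]

\begin{assumption}\label{ag}
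The coefficient $g=(g_1,\dots,g_m)$ is given by $g(x,y)=\tilde g(x,|y|^2)y$ for $x\in\R^d$ and $y\in\mathbb C$, where $\tilde g\in C^1(\R^d\times[0,\infty);\R^m)$ and
\[
\sup_{x,\theta}\big(|\tilde g(x,\theta)|+|\nabla_x\tilde g(x,\theta)|+\theta|\partial_\theta\tilde g(x,\theta)|\big)<\infty .
\]
\end{assumption}

\begin{assumption}\label{anu}
$\int_{|z|>1}e^{\beta|z|}\nu(dz)<\infty$ for every $\beta>0$.
\end{assumption}

Assumption \ref{ag} is in force throughout, and we usually omit the variable $x$. The Marcus flow preserves $|y|$ and equals $\Phi(z,y)=e^{-iz\cdot\tilde g(x,|y|^2)}y$. Put
\[
G(z,y)=\Phi(z,y)-y,\qquad H(z,y)=G(z,y)+iz\cdot g(y),\qquad H_0(y)=-\tfrac12|A^{\mathsf T}\tilde g(x,|y|^2)|^2y .
\]
Set $\cN^0=0$ and, for $\e>0$,
\begin{align}
\cN^\e(u)(t)={}&-i\sqrt\e\int_0^tS_{t-t'}\,g(u)\cdot A\,dW(t')+\int_0^t\!\!\int S_{t-t'}G(\e z,u(t'-))\,\tilde N^{1/\e}(dt',dz)\nonumber\\
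&+\int_0^tS_{t-t'}\Big[\e H_0(u)+\e^{-1}\int H(\e z,u)\,\nu(dz)\Big]dt'.\label{N}
\end{align}
We consider the equation
\begin{equation}\label{mild}
u=Su_0+\D\big(F(u)+k\cdot g(u)\big)+\cN^\e(u)
\end{equation}
in two cases. For $\e\in(0,1]$ and $k\equiv b$ it is the mild form of \eqref{eq}. For $\e=0$ and $k\in L^1(0,T;\R^m)$ it is the deterministic \emph{skeleton equation}. A solution on $[0,\tau]$, where $\tau\le T$ is a stopping time, is an adapted process with paths in $X(0,\tau)\cap V(0,\tau)$ which satisfies \eqref{mild} there.

If $\sigma=2/d$ and $\lambda<0$, put $M_*=|\lambda|^{-d/4}\|\varphi\|_2$, where the ground state $\varphi$ is the positive radial $H^1$ solution of $\Delta\varphi-\varphi+\varphi^{1+4/d}=0$. In all other cases put $M_*=\infty$.

\begin{theorem}\label{wp}
Let $u_0\in H^s$. In both cases, \eqref{mild} has a unique maximal solution. Almost surely it belongs to $\cX^s$ and satisfies $\|u(t)\|_2=\|u_0\|_2$ throughout its lifetime. The lifetime is almost surely infinite under either of the conditions
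\[
\textup{(G1)}\ \ \sigma\le2/d\ \text{ and }\ \|u_0\|_2<M_*;\qquad\qquad\textup{(G2)}\ \ s=1\ \text{ and }\ \lambda\ge0 .
\]
\end{theorem}

We denote the maximal solutions by $u^\e$ and $Y^k$, respectively. A \emph{control} is a pair $c=(f,\psi)$ of measurable functions $f:[0,T]\to\R^m$ and $\psi:[0,T]\times\R_0^m\to[0,\infty)$ with finite cost
\[
Q(c)=\frac12\int_0^T|f|^2dt+\int_0^T\!\!\int\ell(\psi)\,\nu(dz)\,dt,\qquad\ell(y)=y\log y-y+1 .
\]
Under Assumption \ref{anu}, Lemma \ref{ctrl} below shows that
\[
k_c(t)=b+Af(t)+\int z\,(\psi(t,z)-1)\,\nu(dz)
\]
belongs to $L^1(0,T;\R^m)$. With the convention $\inf\emptyset=\infty$, define
\begin{equation}\label{rate}
I(v)=I_{u_0}(v)=\inf\{Q(c):\ Y^{k_c}=v\},\qquad v\in\cX^s .
\end{equation}

\begin{definition}
A function $I$ with values in $[0,\infty]$ is a \emph{good rate function} if the sets $\{I\le a\}$, $a<\infty$, are compact. The family $(u^\e)$ satisfies the \emph{LDP} with this rate function if, for all closed sets $\mathcal C$ and open sets $O$,
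\[
\limsup_{\e\to0}\e\log\PP(u^\e\in\mathcal C)\le-\inf_{\mathcal C}I,\qquad
\liminf_{\e\to0}\e\log\PP(u^\e\in O)\ge-\inf_OI .
\]
\end{definition}

The uniform topology on c\`adl\`ag paths is not separable. We therefore read the upper bound with outer probability and the lower bound with inner probability. The events defined by the sets \eqref{basic} are measurable.

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{range} and Assumptions \ref{ag} and \ref{anu}. For every $\lambda\in\R$ and $u_0\in H^s$, the family $(u^\e)$ satisfies the LDP on $\cX^s$ with the good rate function \eqref{rate}. Under \textup{(G1)} or \textup{(G2)}, it satisfies the LDP on the Banach space $X^s(0,T)$ with the same good rate function.
\end{theorem}

At the $L^2$ level the bounds are uniform over balls of initial data, although these are not compact.

\begin{theorem}\label{unif}
Let $s=0$, $\sigma\le2/d$ and $M<M_*$, and let Assumptions \ref{ag} and \ref{anu} hold. Then for all $a,\delta>0$, with distances taken in $X(0,T)$,
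\begin{gather*}
\liminf_{\e\to0}\ \inf_{\|u_0\|_2\le M}\ \inf_{I_{u_0}(v)\le a}\big[\e\log\PP(\|u^\e-v\|_X<\delta)+I_{u_0}(v)\big]\ge0,\\
\limsup_{\e\to0}\ \sup_{\|u_0\|_2\le M}\e\log\PP\big(\operatorname{dist}(u^\e,\{I_{u_0}\le a\})\ge\delta\big)\le-a .
\end{gather*}
\end{theorem}

The moment condition and the mass threshold cannot be improved.

\begin{proposition}\label{sharp}
\textup{(a)} Suppose that $g_1(u_0),\dots,g_m(u_0)$ are linearly independent over $\R$ and that Assumption \ref{anu} fails. Then $(u^\e)$ does not satisfy the LDP on $\cX^s$ with any good rate function. Under \textup{(G1)} or \textup{(G2)}, the same is true on $D([0,T];L^2)$ with the Skorokhod topology.

\textup{(b)} Let $\sigma=2/d$, $\lambda<0$ and $b=0$, and let Assumption \ref{anu} hold. There is $u_0\in H^1$ with $\|u_0\|_2=M_*$ such that
\[
\lim_{\e\to0}\PP\big(\|u^\e\|_{V(0,T\wedge\zeta(u^\e))}>R\big)=1\qquad\text{for every }R .
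\]
In particular, for this datum there is no LDP with a good rate function on $V(0,T)$ or on $X^s(0,T)$.
\end{proposition}

\begin{remark}
The main theorem of \cite{ZLZ} is the case in which $s=0$, $\sigma<2/d$, $A=0$, $b=0$, the measure $\nu$ is carried by the unit ball, and $g$ does not depend on $x$. Indeed, $X(0,T)$ embeds continuously in the space $D([0,T];L^2)\cap L^p(0,T;L^r)$ used there. In that setting the bound in Assumption \ref{ag} says only that $g$ is Lipschitz. No separate condition on the products $g_j'g_l$ is needed.
\end{remark}

\begin{remark}
The set $\{\zeta\le t\}$ is closed in $\cX^s$. Hence Theorem \ref{main} bounds the probability of collapse before a time $t\le T$:
\[
\limsup_{\e\to0}\e\log\PP(\zeta(u^\e)\le t)\le-\inf\{Q(c):\ \zeta(Y^{k_c})\le t\}.
\]
The condition $s\ge s_c$ is that of the deterministic local theory \cite{CW}; see \cite{CCT} for ill-posedness below it. We do not claim global existence when $0<s_c\le s<1$. The LDP on $\cX^s$ does not require it.
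\end{remark}

\section{Skeleton equation and well-posedness}\label{s3}

In this section we prove Theorem \ref{wp}. Assumption \ref{anu} is not used. The filtration may be any filtration satisfying the usual conditions for which $W$ is a Brownian motion and $N^{1/\e}$ is a Poisson random measure. Constants may depend on the data fixed in Section \ref{s2} and on a bound for $\|k\|_{L^1}$, but not on $\e$. We omit the time interval from a norm when it is clear.

The Strichartz estimates \cite{KT,Caz} state that $Sv$ and $\D f$ are continuous in $L^2$ and satisfy
\begin{equation}\label{str}
\|Sv\|_X\le C\|v\|_2,\qquad\|\D f\|_X\le C\|f\|_{L^{p'}L^{r'}},\qquad\|\D f\|_X\le C\|f\|_{L^1L^2}.
\end{equation}
We use the stochastic Strichartz estimate of \cite{BLZ} in the following form. If $\mathcal M$ is a c\`adl\`ag square integrable martingale in $L^2$ with $\mathcal M(0)=0$, then
\begin{equation}\label{sstr}
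\E\|t\mapsto S_t\mathcal M(t)\|_{X(0,T)}^2\le C\,\E\|\mathcal M(T)\|_2^2 .
\end{equation}
To see this, take a partition $(t_j)$. Then $\sum_j1_{\{t\ge t_j\}}S_t(\mathcal M(t_j)-\mathcal M(t_{j-1}))$ is a sum of martingale differences in $L^{p_*}L^{r_*}$, which has martingale type $2$. Apply \eqref{str} to each term, and use Fatou's lemma as the mesh tends to zero. Doob's inequality controls the supremum.

All these operators commute with $\delta_h$ and $\partial_j$. Hence \eqref{str} and \eqref{sstr} also hold with $X^s$ on the left and with $H^s$, $(L^{p'}L^{r'})^s$ and $L^1H^s$ on the right.

By \eqref{expo}, H\"older's inequality and the Sobolev embeddings of $B^s_{r,2}$ and $W^{1,r}$,
\begin{equation}\label{hold}
\big\||u|^{2\sigma}w\big\|_{L^{p'}L^{r'}}\le C\|u\|_V^{2\sigma}\|w\|_{L^pL^r},\qquad
\|u\|_V\le C\|u\|_{(L^pL^r)^s}\le C\|u\|_{X^s}.
\end{equation}
The second estimate also uses Minkowski's inequality and $p\ge2$.

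Put $F_n(y)=\lambda(|y|\wedge n)^{2\sigma}y$ for $1\le n\le\infty$. Then $|F_n(y)-F_n(y')|\le C(|y|+|y'|)^{2\sigma}|y-y'|$ uniformly in $n$, and so
\begin{equation}\label{Fs}
\|F_n(u)\|_{(L^{p'}L^{r'})^s}\le C\|u\|_V^{2\sigma}\|u\|_{(L^pL^r)^s}.
\end{equation}

For a $C^1$ function $\phi(x,y)$ with $\phi(x,0)=0$, let $[\phi]=\sup(|D_y\phi|+|\nabla_x\phi|/|y|)$, where $D_y$ is the real derivative. Then
\begin{equation}\label{nem}
|\phi(x,y)-\phi(x',y')|\le C[\phi]\big(|y-y'|+(|x-x'|\wedge1)|y|\big),\qquad\|\phi(u)\|_{H^s}\le C[\phi]\|u\|_{H^s}.
\end{equation}

\begin{lemma}\label{coef}
We have $[g]+[H_0]\le C$, $[G(z,\cdot)]\le C|z|$ and $[H(z,\cdot)]\le C(|z|\wedge|z|^2)$ for all $z\in\R^m$. Consequently, for every stopping time $\tau\le T$,
\begin{equation}\label{Nest}
\E\|\cN^\e(u)-\cN^\e(v)\|_{X(0,\tau)}^2\le C\,\E\!\int_0^\tau\!\|u-v\|_2^2\,dt,\qquad
\E\|\cN^\e(u)\|_{X^s(0,\tau)}^2\le C\,\E\!\int_0^\tau\!\|u\|_{H^s}^2dt .
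\end{equation}
\end{lemma}

\begin{proof}
The first bound is immediate. The function $\beta=z\cdot\tilde g(x,|y|^2)$ satisfies $|\beta|+|\nabla_x\beta|+|y||D_y\beta|\le C|z|$. Hence $[\chi(\beta)y]\le\sup(|\chi(\beta)|+C|z||\chi'(\beta)|)$ for smooth $\chi$. Take $\chi(\beta)=e^{-i\beta}-1$ for $G$, and $\chi(\beta)=e^{-i\beta}-1+i\beta$ for $H$. The estimates \eqref{Nest} follow from \eqref{str}, \eqref{sstr}, \eqref{nem} and the It\^o isometry.
\end{proof}

\begin{lemma}\label{lin}
Let $t_0\le T$ and $w,Z\in X(0,t_0)$. Suppose that $w=Z+\D(f_1+f_2)$, where
\[
|f_1|\le|U|^{2\sigma}|w|,\qquad\|f_2(t)\|_2\le\gamma(t)\|w(t)\|_2,\qquad\|U\|_{V(0,t_0)}+\|\gamma\|_{L^1(0,t_0)}\le R .
\]
Then $\|w\|_{X(0,t_0)}\le C_R\|Z\|_{X(0,t_0)}$.
\end{lemma}

\begin{proof}
Split $[0,t_0]$ into consecutive intervals on which $\|U\|_V^{2\sigma}+\|\gamma\|_{L^1}$ is below a small fixed constant. Their number is bounded in terms of $R$. Let $x_j$ be the $X$ norm of $w$ on the union of the first $j$ intervals, with $x_0=0$. By \eqref{str} and \eqref{hold}, $x_{j+1}\le\|Z\|_X+C_Rx_j+\frac12x_{j+1}$. Iterating gives the claim.
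\end{proof}

Write $\cB_n(u)=\D(F_n(u)+k\cdot g(u))+\cN^\e(u)$ and $\tn{w}_\tau^2=\E\|w\|_{X(0,\tau)}^2$. In order to restart the equation later, we allow $u_0\in L^2(\Omega,\mathcal F_0;H^s)$ in the next lemma.

\begin{lemma}\label{slin}
Let $n\le\infty$. Let $u,v$ be adapted, with paths in $X(0,\tau)$ and with $V(0,\tau)$ norms at most $R$.

\textup{(a)} If $u-v=Z+\cB_n(u)-\cB_n(v)$ on $[0,\tau]$, then $\tn{u-v}_\tau\le C_R\tn{Z}_\tau$.

\textup{(b)} If $u=Su_0+\cB_n(u)$ on $[0,\tau]$, then $u$ has paths in $X^s(0,\tau)$, and
\begin{equation}\label{reg}
\tn{\delta_hu}_\tau^2\le C_R\,\E\big(\|\delta_hu_0\|_2^2+(|h|\wedge1)^2\|u_0\|_2^2\big),\qquad
\E\|u\|_{X^s(0,\tau)}^2\le C_R\,\E\|u_0\|_{H^s}^2 .
\end{equation}

The constants do not depend on $n$. If $n<\infty$, both statements also hold without a bound in $V$, with constants depending on $n$.
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{lin} pathwise, with $U=C(|u|+|v|)$ and $\gamma=C|k|$. Together with \eqref{Nest}, this gives
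\[
\tn{u-v}_{t\wedge\tau}^2\le C_R\tn{Z}_\tau^2+C_R\int_0^t\E\big(1_{\{t'<\tau\}}\|u(t')-v(t')\|_2^2\big)dt' .
\]
Stop when $\|u-v\|_2$ exceeds a given level, apply Gronwall's lemma, and let the level tend to infinity.

(b) Taking $v=0$ in (a) gives $\tn u_\tau^2\le C_R\E\|u_0\|_2^2$. The translate $u(\cdot+h)$ solves the equation with translated datum and translated $\tilde g$. Compare it with $u$ by (a), putting the change of datum and of coefficients into $Z$. By \eqref{nem} and Lemma \ref{coef}, the change of coefficients contributes at most $C(|h|\wedge1)\tn u_\tau$ to $\tn Z_\tau$. This proves the first bound in \eqref{reg}. The second follows by integration in $h$ if $0<s<1$, and by Fatou's lemma for difference quotients if $s=1$. By \eqref{Fs} and \eqref{Nest}, the right side of the equation is then c\`adl\`ag in $H^s$.

If $n<\infty$, then $F_n$ is Lipschitz and can be included in the term $f_2$ of Lemma \ref{lin}.
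\end{proof}

For global existence we quote two deterministic results. Put $s_0=0$ if $\sigma\le2/d$. If $\sigma>2/d$, put $s_0=1$ and assume, in (D1), (D2) and Lemma \ref{pert}, that $\lambda\ge0$.

\smallskip
\noindent\textbf{(D1)} \emph{For each $M<M_*$ there is $K_0$ such that, whenever $\|v_0\|_{H^{s_0}}\le M$, the equation $v=Sv_0+\D F(v)$ has a solution in $X^{s_0}(0,T)$ with $\|v\|_{V(0,T)}\le K_0$.}

This is classical if $s_c<s_0$, see \cite{Caz}. For $s_c=0$ it is due to Dodson \cite{Do,Do2}. For $s_c=1$ it is due to Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}, Ryckman and Visan \cite{RV}, and Visan \cite{Vi}.

\smallskip
\noindent\textbf{(D2)} (Tao and Visan \cite[Theorem 1.4]{TV}.) \emph{Let $s_c=1$ and $q=\frac{2(d+2)}{d-2}$. For all $B,\delta>0$ there is $\eta>0$ with the following property. Suppose that $i\partial_t\tilde v+\Delta\tilde v=F(\tilde v)+e$ on $[0,t]$, with
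\[
\|\tilde v\|_{L^q_{t,x}}+\|\nabla\tilde v\|_{L^\infty L^2}\le B,\qquad\|\nabla e\|_{L^2L^{2d/(d+2)}}\le\eta .
\]
Then the exact solution $v$ with $v(0)=\tilde v(0)$ satisfies $\|\nabla(v-\tilde v)\|_{X(0,t)}\le\delta$.}

\smallskip
For every $d\ge3$, the pair $(q,\tilde r)$ with $\tilde r=\frac{2d(d+2)}{d^2+4}$ is admissible and $W^{1,\tilde r}\subset L^q$. Hence $X^1\subset L^q_{t,x}$.

\begin{lemma}\label{pert}
For each $M<M_*$ there are $\eta,K>0$ with the following property. If $t_0\le T$ and $u=Sv_0+\D F(u)+Z$ belongs to $X^{s_0}(0,t_0)$, with $\|v_0\|_{H^{s_0}}\le M$ and $\|Z\|_{X^{s_0}(0,t_0)}\le\eta$, then $\|u\|_{V(0,t_0)}\le K$.
\end{lemma}

\begin{proof}
Take $v$ from (D1), $K=K_0+1$ and $\eta\le1$. By continuity in $t$, it suffices to show that $\|u\|_{V(0,t)}\le K$ implies $\|u-v\|_{V(0,t)}\le\frac12$. On such an interval, apply Lemma \ref{lin} to $u$, $v$ and $u-v$, and also to $\partial_ju$ and $\partial_jv$ if $s_0=1$. This gives
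\[
\|u\|_{X^{s_0}}+\|v\|_{X^{s_0}}\le C_M,\qquad\|u-v\|_X\le C_M\eta .
\]
If $s_c\le0$, then $\|u-v\|_V\le C_M\eta$. If $0<s_c<1$, the inequality $\|w\|_\rho\le C\|w\|_r^{1-s_c}\|\nabla w\|_r^{s_c}$ gives $\|u-v\|_V\le C_M\eta^{1-s_c}$.

If $s_c=1$, put $\tilde v=u-Z$, $e=F(u)-F(\tilde v)$ and $\alpha=1\wedge2\sigma$. Then
\[
|\nabla e|\le C|\tilde v|^{2\sigma}|\nabla Z|+C(|u|+|Z|)^{2\sigma-\alpha}|Z|^\alpha|\nabla u| .
\]
Place the gradients in $L^qL^{\tilde r}$ and the other functions in $L^q_{t,x}$. We obtain $\|\nabla e\|_{L^2L^{2d/(d+2)}}\le C_M\eta^\alpha$. By (D2) and Sobolev's inequality, $\|u-v\|_V\le\frac12$ if $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wp}]
Two solutions agree on their common interval. This follows from Lemma \ref{slin}(a), after stopping when either $V$ norm reaches $R$. The rest of the proof has five steps. In the first two, $u_0\in L^2(\Omega,\mathcal F_0;H^s)$ and $\|u_0\|_2$ is bounded by a constant. We write $J_\kappa$ for convolution with a standard mollifier supported in $\{|h|\le\kappa\}$.

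\smallskip
\textbf{Step 1 (Approximate solutions).}
For $n<\infty$, all coefficients of the equation $u_n=Su_0+\cB_n(u_n)$ are Lipschitz on $L^2$. Picard iteration gives a solution on $[0,T]$, and its paths lie in $X^s(0,T)$ by Lemma \ref{slin}.

Apply It\^o's formula to $\|S_{-t}u_n(t)\|_2^2$. All terms cancel, because
\[
\operatorname{Re}(i\bar yF_n(y))=0,\quad\operatorname{Re}(i\bar yg(y))=0,\quad|\Phi(z,y)|=|y|,\quad2\operatorname{Re}(\bar yH_0(y))+|A^{\mathsf T}g(y)|^2=0 .
\]
Thus $\|u_n(t)\|_2=\|u_0\|_2$.

Let $\tau_n=T\wedge\inf\{t:\|u_n\|_{V(0,t)}\ge\eta\}$, which is positive. Here $\eta>0$ is fixed so small that, by \eqref{Fs}, the nonlinear term can be absorbed in the norm of $(L^pL^r)^s$ on $[0,t\wedge\tau_n]$. Then \eqref{hold}, \eqref{Nest} and \eqref{reg} give
\[
\E\|u_n\|_{V(0,t\wedge\tau_n)}^2\le C\,\E\|Su_0\|_{(L^p(0,t;L^r))^s}^2+C\big(t+\|k\|_{L^1(0,t)}^2\big)\E\|u_0\|_{H^s}^2 .
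\]
The right side tends to zero with $t$, so
\begin{equation}\label{pos}
\lim_{t\to0}\ \sup_n\PP(\tau_n<t)=0 .
\end{equation}

Since $\|J_\kappa u_l(t)\|_\infty\le C\kappa^{-d/2}\|u_0\|_2$, there are $\kappa_n\to0$ such that $|J_{\kappa_n}u_l|\le n/2$ for all $l$. For $n\le l'\le\infty$ it follows that
\[
|F(u_l)-F_{l'}(u_l)|\le C|u_l|^{2\sigma+1}1_{\{|u_l|>n\}}\le C|u_l|^{2\sigma}|u_l-J_{\kappa_n}u_l| .
\]
By \eqref{hold} and the first bound in \eqref{reg},
\begin{equation}\label{err}
\sup_{l,l'\ge n}\tn{\D(F(u_l)-F_{l'}(u_l))}_{\tau_l}\le C\sup_l\sup_{|h|\le\kappa_n}\tn{\delta_hu_l}_{\tau_l}\longrightarrow0\qquad(n\to\infty).
\end{equation}
Lemma \ref{slin}(a), with $Z=\D(F_l(u_l)-F_{l'}(u_l))$, now yields
\begin{equation}\label{cauchy}
\epsilon_n:=\sup_{l,l'\ge n}\tn{u_l-u_{l'}}_{\tau_l\wedge\tau_{l'}}\longrightarrow0 .
\end{equation}

\smallskip
\textbf{Step 2 (Local existence).}
Let $a_l(t)=1_{\{t\le\tau_l\}}$. The functions $(\omega,j)\mapsto a_l(T/j)$ are bounded in $L^2(\Omega\times\mathbb N)$, where $j$ has weight $2^{-j}$. By Mazur's lemma, and after passing to a subsequence, there are finite convex combinations
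\[
\bar a_n=\sum_{l\ge n}\mu_{nl}\,a_l,
\]
with deterministic weights, which converge almost surely at each point $T/j$. The limits increase with $j$, and their expectations tend to $1$ by \eqref{pos}. So they tend to $1$ almost surely.

Each $\bar a_n$ is adapted, nonincreasing, left-continuous and equal to $1$ near $t=0$. Hence
\[
\tau=\inf_n\ \max\{t\le T:\ \bar a_n(t)\ge\tfrac12\}
\]
is an almost surely positive stopping time, and $\bar a_n\ge\frac12$ on $[0,\tau]$ for all $n$.

On $[0,\tau]$ define $\bar u_n=\bar a_n^{-1}\sum_l\mu_{nl}a_lu_l$. We have
\[
a_l(u_l-\bar u_{n'})=\bar a_{n'}^{-1}\sum_{l'}\mu_{n'l'}\,a_la_{l'}(u_l-u_{l'}).
\]
For $l,n'\ge n$, \eqref{cauchy} therefore gives $\tn{a_l(u_l-\bar u_{n'})}_\tau\le2\epsilon_n$. Averaging in $l$ gives $\tn{\bar u_n-\bar u_{n'}}_\tau\le4\epsilon_n$. Thus $\bar u_n$ converges in the norm $\tn\cdot_\tau$ to an adapted process $u$, and
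\begin{equation}\label{conv}
\tn{u_l-u}_{\tau\wedge\tau_l}\le2\epsilon_l .
\end{equation}
Since $\bar a_n(\tau)\ge\frac12$,
\[
\inf_{l\ge n,\ \tau_l\ge\tau}\|u_l-u\|_{X(0,\tau)}\le2\sum_l\mu_{nl}\|u_l-u\|_{X(0,\tau\wedge\tau_l)} ,
\]
and the right side tends to zero in $L^2(\Omega)$. So almost every path of $u$ is the limit in $X(0,\tau)$ of a subsequence of the $u_l$ with $\tau_l\ge\tau$; the subsequence may depend on $\omega$. In particular $u$ is c\`adl\`ag and conserves mass, and $\|u\|_{V(0,\tau)}\le\eta$ by Fatou's lemma.

Let $Z=u-Su_0-\cB_\infty(u)$. Subtract the equation for $u_l$ and use \eqref{hold}, \eqref{Nest}, \eqref{err} and \eqref{conv}. This shows that $\tn Z_{\tau\wedge\tau_l}\to0$. As $\tn Z_\tau\le2\sum_l\mu_{nl}\tn Z_{\tau\wedge\tau_l}$ for every $n$, we get $Z=0$. Hence $u$ is a solution on $[0,\tau]$.

\smallskip
\textbf{Step 3 (The maximal solution).}
From now on $u_0$ is deterministic. For $R\in\mathbb N$, consider the stopping times $\tau$ such that there is a mass-conserving solution on $[0,\tau]$ with $\|u\|_{V(0,\tau)}\le R$. By uniqueness, this family is closed under maxima. Its essential supremum $T_R$ is therefore the limit of an increasing sequence $\tau^{(j)}$ of its members.

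The corresponding solutions define $u$ on the predictable set $\Lambda=\bigcup_j[0,\tau^{(j)}]$, and \eqref{reg} holds uniformly in $j$. Multiply all integrands on the right of \eqref{mild} by $1_\Lambda$. The resulting process has paths in $X^s(0,T)$ and extends $u$. It solves \eqref{mild} on $[0,T_R]$, because $[0,T_R]\setminus\Lambda$ is predictable and $\PP\otimes dt$-null. It conserves mass also at time $T_R$, since its jumps are given by $\Phi$.

Almost surely, $T_R=T$ or $\|u\|_{V(0,T_R)}=R$. Otherwise we apply Step 2 to the datum $u(T_R)\in L^2(\Omega;H^s)$, with the noise, the filtration and $k$ shifted by $T_R$. The shifted $k$ is deterministic, since either $k$ is constant or there is no noise. This extends the solution and contradicts the definition of $T_R$.

Put $\zeta=\infty$ if $T_R=T$ for some $R$, and $\zeta=\lim_RT_R$ otherwise. By Lemma \ref{slin}(b), we obtain a maximal solution with paths in $\cX^s$.

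\smallskip
\textbf{Step 4 (Energy bound).}
Assume (G2). We show that almost surely
\begin{equation}\label{H1}
\sup\{\|u(t)\|_{H^1}:\ t\le T,\ t<\zeta\}<\infty .
\end{equation}
The functional
\[
\cE(v)=\tfrac12\|v\|_{H^1}^2+\tfrac\lambda{2\sigma+2}\|v\|_{2\sigma+2}^{2\sigma+2}
\]
is $C^2$ on $H^1$, and its first two derivatives are bounded and uniformly continuous on bounded sets. We have $|\Phi(z,v)|=|v|$ and $|\nabla\Phi(z,v)|=|\nabla v-iv\nabla(z\cdot\tilde g(x,|v|^2))|$. By Assumption \ref{ag}, there are therefore a vector $\alpha(v)$ and a symmetric matrix $\beta(v)$ with
\begin{equation}\label{quad}
\cE(\Phi(z,v))=\cE(v)+\alpha(v)\cdot z+z\cdot\beta(v)z,\qquad|\alpha(v)|+|\beta(v)|\le C\|v\|_{H^1}^2\le C\cE(v).
\end{equation}

On $[0,T_R]$ write $du=i(\Delta u-F(u))\,dt+d\mathcal M$, where the $H^1$-valued semimartingale $\mathcal M$ collects the terms containing $k$ or the noise. Apply It\^o's formula to $\cE(J_\kappa u)$, and put $e_\kappa=J_\kappa F(u)-F(J_\kappa u)$. The term $i(\Delta u-F(u))\,dt$ contributes
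\[
\operatorname{Re}\int_0^t\Big(\langle\nabla J_\kappa u,-i\nabla e_\kappa\rangle+\langle J_\kappa u+F(J_\kappa u),-ie_\kappa\rangle\Big)dt' .
\]
We have $u\in L^{4\sigma+2}_{t,x}$. This follows from Sobolev's inequality if $d\le2$, and from $2\le4\sigma+2\le\frac{2(d+2)}{d-2}$ if $d\ge3$. Hence $F(J_\kappa u)$ is bounded and $e_\kappa\to0$ in $L^2_{t,x}$. By \eqref{Fs}, $\nabla e_\kappa$ is bounded in $L^{p'}L^{r'}$, so it tends to zero weakly there. Also $\nabla J_\kappa u\to\nabla u$ in $L^pL^r$. The displayed contribution thus vanishes as $\kappa\to0$.

The terms involving $\mathcal M$ converge in probability by dominated convergence. Indeed, the paths of $u$ are bounded in $H^1$ on $[0,T_R]$, and the jump corrections are dominated by $C(\omega)\|\mathcal M(t)-\mathcal M(t-)\|_{H^1}^2$. Let $\mathcal L=L^\e$ if $\e>0$, and $\mathcal L=\int_0^\cdot k\,dt$ if $\e=0$. Using \eqref{quad}, the limit identity reads
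\[
d\cE(u)=\alpha(u(t-))\cdot d\mathcal L+\sum_{j,l}\beta_{jl}(u(t-))\,d[\mathcal L_j,\mathcal L_l].
\]
Since $\nu$ has a second moment, the process $\exp(-C\int_0^t(1+|k|)dt')\,\cE(u(t))$, stopped at $T_R$, is a nonnegative local supermartingale for large $C$. Hence $\PP(\sup_{t\le T_R}\cE(u(t))>B)\le C\cE(u_0)/B$ uniformly in $R$. This proves \eqref{H1}.

\smallskip
\textbf{Step 5 (Global existence).}
Assume (G1) or (G2). By mass conservation or \eqref{H1}, almost every path is bounded in $H^{s_0}$ by some $M(\omega)<M_*$. Define $Z=\D(k\cdot g(u))+\cN^\e(u)$ on $[0,T]$, with the integrands set to zero from time $\zeta$ on. By \eqref{Nest} and localization, $Z\in X^{s_0}(0,T)$ almost surely.

Fix such a path and suppose that $\zeta\le T$. The limit $v_*=\lim_{t\uparrow\zeta}S_{-t}Z(t)$ exists in $H^{s_0}$. When restarted at a time $t_1<\zeta$, the path $u$ solves the equation of Lemma \ref{pert} with the perturbation
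\[
Z(t)-S_{t-t_1}Z(t_1)=\big(Z(t)-S_tv_*\big)+S_t\big(v_*-S_{-t_1}Z(t_1)\big).
\]
The $X^{s_0}$ norms of both terms on $[t_1,\zeta)$ tend to zero as $t_1\uparrow\zeta$. For the first term this follows from the definition of $v_*$ and from $p_*<\infty$. For the second it follows from \eqref{str}. Lemma \ref{pert} then gives $\|u\|_{V(t_1,\zeta)}\le K$ for $t_1$ close to $\zeta$, which is a contradiction.
\end{proof}

\section{Proof of the main results}\label{s4}

Assumption \ref{anu} holds from now on, except in the proof of Proposition \ref{sharp}(a). Put
\[
\Gamma_n=\{z:\ 1/n\le|z|\le n\},\qquad\cK_a=\{k_c:\ Q(c)\le a\}.
\]
The following entropy estimates are variants of those in \cite{BCD}.

\begin{lemma}\label{ctrl}
For every $a<\infty$,
\begin{equation}\label{ent}
\sup_{Q(c)\le a}\int_0^T\!\!\int|z||\psi-1|\,\nu(dz)\,dt<\infty,\qquad
\lim_{n\to\infty}\sup_{Q(c)\le a}\int_0^T\!\!\int_{\Gamma_n^c}|z||\psi-1|\,\nu(dz)\,dt=0 .
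\end{equation}
The set $\cK_a$ is compact and metrizable in the weak topology of $L^1(0,T;\R^m)$.
\end{lemma}

\begin{proof}
Young's inequality $xy\le e^x-1+\ell(y)$, applied to $x$ and $-x$, gives $x|y-1|\le e^x-1-x+\ell(y)$ for $x,y\ge0$. So for $\beta>0$, a Borel set $\Gamma$ and $Q(c)\le a$,
\[
\int_0^T\!\!\int_\Gamma|z||\psi-1|\,\nu(dz)\,dt\le\frac a\beta+\frac T\beta\int_\Gamma\big(e^{\beta|z|}-1-\beta|z|\big)\nu(dz).
\]
The last integrand is $\nu$-integrable for every $\beta$, and \eqref{ent} follows.

Let $Q(f_j,\psi_j)\le a$. Since $\ell$ is superlinear, the Dunford--Pettis theorem gives a subsequence along which $f_j\rightharpoonup f$ in $L^2$ and $\psi_j\rightharpoonup\psi$ in $L^1([0,T]\times\Gamma_n,dt\,\nu(dz))$ for every $n$. Convexity and Fatou's lemma give $Q(f,\psi)\le a$. By \eqref{ent}, $k_{(f_j,\psi_j)}\rightharpoonup k_{(f,\psi)}$. Thus $\cK_a$ is weakly compact by the Eberlein--\v Smulian theorem. It is metrizable because $L^1$ is separable.
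\end{proof}

Let $\cA$ be the set of predictable controls such that, for some deterministic $n$,
\[
\int_0^T|f|^2dt\le n,\qquad\tfrac1n\le\psi\le n\ \text{ on }\Gamma_n,\qquad\psi=1\ \text{ off }\Gamma_n .
\]
For $c\in\cA$ put $\Xi^{\e,c}=(W+\e^{-1/2}\int_0^\cdot f\,dt,\ N^{\psi/\e})$, and let $\Xi^\e=(W,N^{1/\e})$, all restricted to $[0,T]$. The variational formula states that, for every bounded Borel function $\Psi$,
\begin{equation}\label{var}
-\e\log\E e^{-\Psi(\Xi^\e)/\e}=\inf_{c\in\cA}\E\big[Q(c)+\Psi(\Xi^{\e,c})\big].
\end{equation}
See \cite[Theorem 3.1]{BDM}, and \cite[Chapter 8]{BD} for the restriction to $\cA$.

By Girsanov's theorem, under a measure equivalent to $\PP$ the pair $\Xi^{\e,c}$ is a Brownian motion and a Poisson random measure with the law of $\Xi^\e$. Theorem \ref{wp} therefore gives a maximal solution $u^{\e,c}$ driven by $\Xi^{\e,c}$. The construction can be carried out in the augmented natural filtration of the driving noise, and solutions are unique. Hence $u^{\e,c}$ is the same measurable function of $\Xi^{\e,c}$ as $u^\e$ is of $\Xi^\e$.

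Let $O\subset\cX^s$ define a measurable event. Taking $\Psi=a1_{\{u\in O\}}$ in \eqref{var} gives
\begin{equation}\label{U}
\e\log\PP(u^\e\notin O)\le-a+a\sup_{c\in\cA}\PP\big(Q(c)\le a,\ u^{\e,c}\notin O\big).
\end{equation}
Taking $\Psi=(a+1)1_{\{u\notin O\}}$ gives, for deterministic $c\in\cA$,
\begin{equation}\label{L}
\PP(u^\e\in O)+e^{-(a+1)/\e}\ge\exp\Big(-\frac{Q(c)+(a+1)\PP(u^{\e,c}\notin O)}\e\Big).
\end{equation}

For $u\in\cX^s$ and $k\in L^1$, define the residual and the exit time
\begin{gather*}
Z[u,k]=u-Su_0-\D\big(F(u)+k\cdot g(u)\big),\\
\vartheta_R(u)=T\wedge\inf\{t:\ \|u\|_{V(0,t)}+\|u(t)\|_{H^s}\ge R\}.
\end{gather*}
Note that $\vartheta_R(u)<\zeta(u)$. The size of the residual up to the exit time is
\[
\mathcal Z_R(u,k)=\|Z[u,k]\|_{X^s(0,\vartheta_R(u))}.
\]
The theorems rest on the following two propositions, proved in Sections \ref{s5} and \ref{s6}.

\begin{proposition}\label{stab}
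Let $k_n\rightharpoonup k$ in $L^1(0,T;\R^m)$ and $u_n\in\cX^s$. If $\mathcal Z_R(u_n,k_n)\to0$ for every $R$, then $u_n\to Y^k$ in $\cX^s$.
\end{proposition}

\begin{proposition}\label{small}
For all $a,R,\eta>0$,
\[
\lim_{\e\to0}\ \sup_{u_0\in H^s}\ \sup_{c\in\cA}\ \PP\big(Q(c)\le a,\ \mathcal Z_R(u^{\e,c},k_c)>\eta\big)=0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{stab} with $u_n=Y^{k_n}$ shows that $k\mapsto Y^k$ is continuous on $\cK_a$. So its image $\mathcal Y_a$ is compact. Since $\{I\le a\}=\bigcap_{a'>a}\mathcal Y_{a'}$, the rate function is good.

Let $\cK\subset\cK_a$ be weakly compact, and let $O$ be a finite union of sets \eqref{basic} which contains $Y^k$ for every $k\in\cK$. There are $R,\eta>0$ such that
\[
k\in\cK,\quad\mathcal Z_R(u,k)\le\eta\qquad\Longrightarrow\qquad u\in O .
\]
Otherwise there would be $u_n\notin O$ and $k_n\in\cK$ with $\mathcal Z_n(u_n,k_n)\le1/n$. A weakly convergent subsequence of $(k_n)$ would then contradict Proposition \ref{stab}. Proposition \ref{small} now gives
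\begin{equation}\label{key}
\lim_{\e\to0}\ \sup_{c\in\cA}\PP\big(Q(c)\le a,\ k_c\in\cK,\ u^{\e,c}\notin O\big)=0 .
\end{equation}

For the upper bound, let $\mathcal C$ be closed and $0<a<\inf_{\mathcal C}I$. Cover $\mathcal Y_a$ by a finite union $O$ of sets \eqref{basic} disjoint from $\mathcal C$. Then \eqref{U} and \eqref{key}, with $\cK=\cK_a$, give $\limsup_\e\e\log\PP(u^\e\notin O)\le-a$.

For the lower bound, let $c=(f,\psi)$ be a control and let $O$ be a set \eqref{basic} containing $Y^{k_c}$. Put $\psi_n=(\psi\vee\frac1n)\wedge n$ on $\Gamma_n$ and $\psi_n=1$ elsewhere. Then $c_n=(f,\psi_n)\in\cA$. As $\psi_n$ lies between $1$ and $\psi$, we have $Q(c_n)\le Q(c)$ and $k_{c_n}\to k_c$ in $L^1$. So $Y^{k_{c_n}}\in O$ for some $n$. Now \eqref{L} and \eqref{key}, with $a>Q(c)$ and $\cK=\{k_{c_n}\}$, give $\liminf_\e\e\log\PP(u^\e\in O)\ge-Q(c)$.

Under (G1) or (G2), all $Y^k$ lie in the subspace $X^s(0,T)$, and so does $u^\e$ almost surely. The LDP therefore restricts to this subspace.
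\end{proof}

\begin{proof}[Proof of Theorem \ref{unif}]
Let $\|u_0\|_2\le M$ and $k\in\cK_a$. Split $[0,T]$ into intervals on which $CM\int|k|\,dt$ is at most the number $\eta$ of Lemma \ref{pert}. Their number is bounded in terms of $M$ and $a$. By that lemma and mass conservation, $\|Y^k\|_{V(0,T)}\le R_0(M,a)$.

Put $R=R_0+M+1$. For $u\in\cX^0$, Lemma \ref{lin} gives
\[
\|u-Y^k\|_{X(0,\vartheta_R(u))}\le C_{M,a}\,\mathcal Z_R(u,k).
\]
If the right side is small, then $\vartheta_R(u)=T$, because the $X$ norm controls the $V$ norm. By Proposition \ref{small}, for all $a,\delta>0$,
\[
\lim_{\e\to0}\ \sup_{\|u_0\|_2\le M}\ \sup_{c\in\cA}\PP\big(Q(c)\le a,\ \|u^{\e,c}-Y^{k_c}\|_{X(0,T)}\ge\delta/2\big)=0 .
\]
For the upper bound, apply \eqref{U} to the $\delta$-neighbourhood of the compact set $\{I_{u_0}\le a\}$. For the lower bound, let $I_{u_0}(v)\le a$ and $\gamma\in(0,1)$. As in the previous proof, there is a deterministic $c\in\cA$ with $Q(c)\le I_{u_0}(v)+\gamma$ and $\|Y^{k_c}-v\|_X<\delta/2$. Apply \eqref{L}, with $a+1$ in place of $a$, to the ball of radius $\delta$ about $v$. Then let $\e\to0$ and $\gamma\to0$.
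\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) By linear independence and Lemma \ref{coef}, there are $z_0,c_0\in(0,1)$ such that $\|\Phi(z,u_0)-u_0\|_2\ge c_0$ for $z_0/2\le|z|\le z_0$. Suppose that $L^\e$ has such a jump $z$ at a time $t<\zeta(u^\e)$. Then $u^\e(t)=\Phi(z,u^\e(t-))$. Since $\Phi(z,\cdot)$ is Lipschitz, $\sup_{t'\le t}\|u^\e(t')-u_0\|_2\ge c_1$ for a constant $c_1>0$. So a jump of this size before time $\delta$ forces $u^\e$ into the closed set
\[
\mathcal C_\delta=\{v:\ v(0)=u_0\}\setminus\Big\{v:\ \zeta(v)>\delta,\ \sup_{t\le\delta}\|v(t)-u_0\|_2<c_1\Big\}.
\]
By right-continuity these sets decrease to $\emptyset$ as $\delta\downarrow0$. Hence the infimum of any good rate function over $\mathcal C_\delta$ tends to infinity.

On the other hand, let $\int_{|z|>1}e^{\beta|z|}\nu(dz)=\infty$. Then $\nu(n<|z|\le n+1)\ge e^{-2\beta n}$ for infinitely many $n$. For these $n$ and $\e=z_0/(n+1)$,
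\[
\PP(u^\e\in\mathcal C_\delta)\ge1-\exp(-\delta e^{-2\beta n}).
\]
So $\limsup_\e\e\log\PP(u^\e\in\mathcal C_\delta)\ge-2\beta z_0$ for every $\delta$, and the upper bound fails. In the Skorokhod space use the closure of the corresponding set $\mathcal C_\delta$, which is contained in $\mathcal C_{2\delta}$.

(b) The pseudo-conformal transform of the standing wave $|\lambda|^{-d/4}e^{it}\varphi$ gives a solution $Y^0$ of the deterministic NLS with an $H^1$ datum of norm $M_*$ in $L^2$ and with $\|Y^0\|_{V(0,T/2)}=\infty$; see \cite{Caz}. Given $R$, choose $t<T/2$ with $\|Y^0\|_{V(0,t)}>R$. Apply \eqref{key} with the control $c=(0,1)$ to a small neighbourhood \eqref{basic} of $Y^0$. This proves the stated limit. An LDP with a good rate function would force the same probability to tend to zero for large $R$.
\end{proof}

\section{Proof of Proposition \ref{stab}}\label{s5}

A weakly convergent sequence $(k_n)$ in $L^1$ is bounded and uniformly integrable. By Egorov's theorem, if functions $\beta_n\ge0$ are uniformly bounded and tend to zero almost everywhere, then
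\begin{equation}\label{UI}
\lim_{n\to\infty}\ \sup_l\int_0^T|k_l|\,\beta_n\,dt=0 .
\end{equation}

\begin{lemma}\label{osc}
If $\gamma_n\rightharpoonup0$ in $L^1(0,t_0)$ and $\phi\in L^\infty(0,t_0;H^s)$, then $\D(\gamma_n\phi)\to0$ in $X^s(0,t_0)$.
\end{lemma}

\begin{proof}
The function $t\mapsto S_{-t}\phi(t)$ is an almost everywhere limit of uniformly bounded $H^s$-valued step functions. By \eqref{str}, and \eqref{UI} applied to $(\gamma_n)$, it suffices to treat $\phi(t)=1_{(t_1,t_2]}(t)S_tv$ with $v\in H^s$. In this case
\[
\D(\gamma_n\phi)(t)=-i\Big(\int_{t_1\wedge t}^{t_2\wedge t}\gamma_n\,dt'\Big)S_tv .
\]
The scalar factors tend to zero pointwise and are equicontinuous, so they tend to zero uniformly. Since $Sv\in X^s$, the lemma follows.
\end{proof}

Write $Y=Y^k$ and fix $t_0$ in the domain of $Y$. Choose $R>\|Y\|_{V(0,t_0)}+\sup_{t\le t_0}\|Y(t)\|_{H^s}$, and put $t_n=t_0\wedge\vartheta_R(u_n)$ and $w_n=u_n-Y$ for $n\ge1$. It suffices to prove that
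\begin{equation}\label{goal}
\|w_n\|_{X^s(0,t_n)}\longrightarrow0 .
\end{equation}
Indeed, if $t_n<t_0$, then $\|u_n\|_{V(0,t_n)}+\|u_n(t_n)\|_{H^s}\ge R$ by right-continuity. By \eqref{goal} this is impossible for large $n$. Hence $t_n=t_0$ eventually, and $u_n\to Y$ in $X^s(0,t_0)$.

All norms below are taken on $[0,t_n]$. There we have $\|u_n\|_V\le R$ and
\begin{equation}\label{wn}
w_n=Z_n+\D\big(F(u_n)-F(Y)+k_n\cdot(g(u_n)-g(Y))\big),
\end{equation}
where $Z_n=Z[u_n,k_n]+\D((k_n-k)\cdot g(Y))$. By the hypothesis and Lemma \ref{osc}, $\|Z_n\|_{X^s}\to0$. Lemma \ref{lin} gives
\begin{equation}\label{L2}
\|w_n\|_X\le C\|Z_n\|_X\longrightarrow0 .
\end{equation}
This proves \eqref{goal} for $s=0$.

\smallskip
\emph{The case $0<s<1$.}
Apply $\delta_h$ to the equation $u_n=Su_0+Z[u_n,k_n]+\D(F(u_n)+k_n\cdot g(u_n))$. The norms $\|u_n\|_X$ are bounded by \eqref{L2}. So \eqref{nem} and Lemma \ref{lin} give
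\[
\|\delta_hu_n\|_X\le C\big(\|\delta_hu_0\|_2+(|h|\wedge1)+\|\delta_hZ[u_n,k_n]\|_X\big).
\]
The function $B(h)=C\|\delta_hu_0\|_2+C(|h|\wedge1)+\|\delta_hY\|_{X(0,t_0)}$ belongs to $L^2(|h|^{-d-2s}dh)$, and
\[
\|\delta_hw_n\|_X\le\min\{2\|w_n\|_X,\ B(h)\}+C\|\delta_hZ[u_n,k_n]\|_X .
\]
Both terms tend to zero in $L^2(|h|^{-d-2s}dh)$: the first by \eqref{L2} and dominated convergence, and the second by hypothesis. This proves \eqref{goal}.

\smallskip
\emph{The case $s=1$.}
Differentiating \eqref{wn} gives
\[
\partial_jw_n=\partial_jZ_n+\D(A_n\partial_jY+k_n\cdot B_n)+\D\big(F'(u_n)\partial_jw_n+k_n\cdot D_yg(u_n)\partial_jw_n\big),
\]
where
\begin{gather*}
A_n=F'(u_n)-F'(Y),\\
B_n=\big(D_yg(u_n)-D_yg(Y)\big)\partial_jY+(\partial_{x_j}g)(u_n)-(\partial_{x_j}g)(Y).
\end{gather*}
We extend $A_n$ and $B_n$ by zero for $t>t_n$. By Lemma \ref{lin} and \eqref{str},
\begin{equation}\label{grad}
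\|\partial_jw_n\|_X\le C\Big(\|Z_n\|_{X^1}+\|A_n\partial_jY\|_{L^{p'}L^{r'}}+\int_0^{t_0}|k_n|\,\|B_n\|_2\,dt\Big).
\end{equation}

The function $D_yg$ is bounded and continuous, and $\partial_{x_j}g$ is continuous and bounded by $C|y|$. By \eqref{L2} and dominated convergence along subsequences, $\|B_n(t)\|_2$ is uniformly bounded and tends to zero for each $t$. So the last term of \eqref{grad} tends to zero by \eqref{UI}.

By \eqref{hold}, multiplication by $A_n$ is bounded from $L^pL^r$ to $L^{p'}L^{r'}$, uniformly in $n$. By \eqref{L2} and the continuity of $F'$, we have $A_n\to0$ in measure on bounded subsets of $[0,t_0]\times\R^d$. For a continuous compactly supported $\phi$ and $\delta>0$,
\[
\|A_n\phi\|_{L^{p'}L^{r'}}\le\delta\|\phi\|_{L^{p'}L^{r'}}+C\|\phi\,1_{\{|A_n|>\delta\}}\|_{L^pL^r},
\]
and the last term tends to zero. Such $\phi$ are dense in $L^p(0,t_0;L^r)$, so $\|A_n\partial_jY\|_{L^{p'}L^{r'}}\to0$. Now \eqref{L2} and \eqref{grad} give \eqref{goal}, and Proposition \ref{stab} is proved. \qed

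\section{Proof of Proposition \ref{small}}\label{s6}

Let $c=(f,\psi)\in\cA$ and $u=u^{\e,c}$. In the equation for $u$, the differential $dW$ in \eqref{N} is replaced by $dW+\e^{-1/2}f\,dt$, and $\tilde N^{1/\e}$ is replaced by $\tilde N^{\psi/\e}+\e^{-1}(\psi-1)\,dt\,\nu(dz)$. We have the identity
\[
\e^{-1}G(\e z,y)(\psi-1)+\e^{-1}H(\e z,y)=-iz\cdot g(y)(\psi-1)+\e^{-1}H(\e z,y)\psi .
\]
Hence, for any $n\ge1$, we can write $Z[u,k_c]=\Pi_1+\Pi_2+\Pi_3+\Pi_4$, where
\begin{align*}
\Pi_1(t)&=-i\sqrt\e\int_0^tS_{t-t'}\,g(u)\cdot A\,dW(t')+\e\int_0^tS_{t-t'}H_0(u)\,dt',\\
\Pi_2(t)&=\int_0^t\!\!\int_{|z|\le n}S_{t-t'}G(\e z,u(t'-))\,\tilde N^{\psi/\e}(dt',dz),\\
\Pi_3(t)&=\int_0^t\!\!\int_{|z|>n}S_{t-t'}G(\e z,u(t'-))\,\tilde N^{\psi/\e}(dt',dz),\\
\Pi_4(t)&=\e^{-1}\int_0^t\!\!\int S_{t-t'}H(\e z,u)\,\psi\,\nu(dz)\,dt' .
\end{align*}

Let $\tau$ be the minimum of $\vartheta_R(u)$ and the first time at which the accumulated cost of $c$ exceeds $a$. Then $\tau=\vartheta_R(u)$ on $\{Q(c)\le a\}$, and $\|u(t-)\|_{H^s}\le R$ for $0<t\le\tau$. If we replace $c$ by $(0,1)$ after time $\tau$, its cost is at most $a$ for every $\omega$. So \eqref{ent} and the inequality $\psi\le1+|\psi-1|$ give
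\[
\int_0^\tau\!\!\int_{|z|\le n}|z|^2\psi\,\nu(dz)\,dt\le nC_a,\qquad
\int_0^\tau\!\!\int_{|z|>n}|z|\psi\,\nu(dz)\,dt\le\gamma_a(n),
\]
where $C_a$ and $\gamma_a(n)$ are deterministic and $\gamma_a(n)\to0$ as $n\to\infty$.

By Lemma \ref{coef}, \eqref{str} and \eqref{sstr},
\begin{gather*}
\E\|\Pi_1\|_{X^s(0,\tau)}^2\le C\e R^2,\qquad\E\|\Pi_2\|_{X^s(0,\tau)}^2\le C\e R^2nC_a,\\
\|\Pi_4\|_{X^s(0,\tau)}\le CR\big(\e nC_a+\gamma_a(n)\big).
\end{gather*}
For $\Pi_4$ we used the quadratic bound on $H$ when $|z|\le n$ and the linear bound when $|z|>n$.

The cost need not control the second moment of the large jumps, so we estimate $\Pi_3$ in $L^1(\Omega)$. Minkowski's inequality and the first bound in \eqref{str} give
\[
\E\|\Pi_3\|_{X^s(0,\tau)}\le CR\,\E\int_0^\tau\!\!\int_{|z|>n}\e|z|\,\big(N^{\psi/\e}(dt,dz)+\e^{-1}\psi\,\nu(dz)\,dt\big)\le CR\,\gamma_a(n).
\]
By Markov's inequality,
\[
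\PP\big(Q(c)\le a,\ \mathcal Z_R(u,k_c)>\eta\big)\le\frac{CR}\eta\Big(\sqrt\e+\sqrt{\e nC_a}+\e nC_a+\gamma_a(n)\Big).
\]
The right side does not depend on $u_0$ or $c$. Letting $\e\to0$ and then $n\to\infty$ proves Proposition \ref{small}. \qed

\end{document}
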